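\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\Delta x}
\newcommand{\tf}{t_{\mathrm f}}
\newcommand{\hA}{\widehat A}
\newcommand{\hb}{\widehat b}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\tK}{\widetilde K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sR}{\mathsf R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
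\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{Uniformly Accurate Implicit-Explicit Runge--Kutta Methods for Nonlinear Relaxation Systems: Sharp Order Conditions and Schemes of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit-explicit (ImEx) Runge--Kutta methods are standard integrators for hyperbolic systems with stiff relaxation, yet they usually lose accuracy when the time step is comparable to the relaxation time. Error bounds that are uniform in the relaxation time have been available for linear systems in one space dimension, up to order three. We determine the uniform order of ImEx methods on smooth solutions of nonlinear relaxation systems. For every $p\ge2$, a finite list of orthogonality relations, generated by two-colored rooted trees, is necessary and sufficient for uniform order $p$. Together with linear stability of the implicit tableau, the same relations imply stability of the fully discrete scheme in any space dimension. With upwind differences this requires only a hyperbolic CFL condition that is independent of the relaxation time. Finally, we construct L-stable, singly diagonally implicit ImEx schemes of every order that satisfy the relations.
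\end{abstract}

\section{Introduction}
We study the time integration of balance laws with stiff relaxation,
\begin{equation}\label{eq:PDE}
 \partial_t u+\sum_{j=1}^d\partial_{j}f_j(u)=g(u)+\frac1\eps Q(u),
 \qquad (x,t)\in\Omega:=(\R/\mathbb Z)^d\times[0,\tf],
\end{equation}
where $u(x,t)\in\R^N$ and the relaxation time $\eps\in(0,1]$ may be arbitrarily small. The fluxes $f_j$, the non-stiff source $g$ and the relaxation term $Q$ may all be nonlinear. Relaxation approximations of conservation laws and discrete-velocity kinetic models have this form. The case $d=0$ is included and consists of singularly perturbed ordinary differential equations (ODEs).

An implicit-explicit (ImEx) Runge--Kutta method treats $Q$ implicitly and the other terms explicitly. If $F$ is a spatial discretization of $g-\sum_j\partial_jf_j$, then a step of size $h$ from $t_n=nh$ reads
\begin{equation}\label{eq:RK}
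 Y_i=u_n+\frac h\eps\sum_{k\le i}a_{ik}Q(Y_k)+h\sum_{k<i}\widehat a_{ik}F(Y_k)\quad(i=1,\dots,s),
 \qquad u_{n+1}=Y_s .
\end{equation}
Taking the last stage as the new value costs no generality, because a weighted update can be appended as a further stage. With $A=(a_{ik})$, $\hA=(\widehat a_{ik})$ and $\one=[1,\dots,1]^T$, the weights and abscissae are
\[
 b^T=e_s^TA,\qquad \hb^T=e_s^T\hA,\qquad c=\hA\one .
\]
We do not assume that $A\one=c$. Roughly speaking, a method has \emph{uniform order} $p$ if its temporal error is at most $Dh^p$ with $D$ independent of $\eps$.

\subsection{Order reduction and related work}
ImEx methods such as those of \cite{ARS,PR} attain their design order when $h\ll\eps$, and many of them do so again in the limit $\eps\to0$. For $\eps\approx h$, however, the order usually drops. Boscarino \cite{B07} analyzed this effect by expanding the error in powers of $\eps$. Boscarino and Russo \cite{BR} used the leading terms of that expansion to design a third order scheme with uniform accuracy in experiments. Conditions obtained in this way are not sufficient for a uniform bound in general. Order reduction also persists when the classical order is raised by deferred correction \cite{BQR}.

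Uniform bounds for ImEx Runge--Kutta methods were proved by Hu and Shu \cite{HS25}. They treat a linear $2\times2$ system in one dimension, schemes of orders two and three with an explicit first stage, and time steps $h\lesssim\dx^2$. Their stability proof needs a multiplier matrix that is found separately for each scheme. Ma and Huang \cite{MH} extended this analysis to one-dimensional linear systems satisfying the structural stability condition of Yong \cite{Yong}. Corresponding linear results for multistep methods are in \cite{HS21,MHY}. To our knowledge, there is no uniform bound for a high order ImEx Runge--Kutta method on nonlinear hyperbolic relaxation systems, and no such method of uniform order four or higher is known even for linear systems.

For a single implicit tableau and semilinear ODEs, Roberts, Shirokoff, Biswas and Seibold \cite{RSBS} derived stiff order conditions by adapting the recursion of Albrecht \cite{Alb}. Their conditions are orthogonality relations for $A$-invariant subspaces attached to rooted trees, and methods up to order five that satisfy them are given in \cite{RBSS}. The paper \cite{RSBS} names ImEx methods as the next goal and notes that they lack a sharp theory.

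\subsection{Novelty and relevance of this work}
This paper supplies such a theory for \eqref{eq:PDE}. We define a \emph{relaxation order} through polynomial conditions on $(A,\hA)$. For methods with a suitably stable implicit tableau we prove the following.
\begin{enumerate}
\item[(i)] A method has uniform order $p\ge2$ if and only if it has relaxation order $p$ (Theorem~\ref{thm:main}).
\item[(ii)] The order conditions themselves imply stability of the fully discrete scheme, so that no multiplier has to be found (Theorem~\ref{thm:stab}). With upwind differences the step restriction is $h\lesssim\dx$, uniformly in $\eps$.
\item[(iii)] For every $p$ there is an L-stable, singly diagonally implicit ImEx method of relaxation order $p$ (Theorem~\ref{thm:exist}).
\end{enumerate}
Order reduction in the regime $\eps\approx h$ is therefore avoidable at every order, for nonlinear systems and in several space dimensions.

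Several ingredients come from earlier work. The use of invariant subspaces follows \cite{RSBS}. The gain of one order from damping is in the spirit of \cite[Section~II.2.3]{HV} and \cite{HS25,RSBS}. Test problems built from trees go back to Butcher's theory \cite{Butcher}, and stiff model equations were used by Skvortsov \cite{Skv}. The passage from linearized stability to nonlinear convergence is a simple form of the argument of Strang \cite{Strang}. Statement (ii) is a stiff analogue of the principle of Kreiss \cite{Kreiss} that accuracy and dissipation imply stability, although its proof is different.

Section~\ref{sec:found} collects notation and assumptions. Section~\ref{sec:LTE} expands the local error and states the order conditions. Section~\ref{sec:global} proves their sufficiency and necessity for the global error, and Section~\ref{sec:exist} constructs the schemes. Section~\ref{sec:concl} concludes, and the stability proof is in Appendix~\ref{app}.

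\section{Mathematical foundations}\label{sec:found}

\subsection{Discretization and notation}
Consider a uniform periodic grid of spacing $\dx\le1$. Let $T_j$ be the shift by $\dx$ in direction $j$, and let $\delta_j=T_j-I$, so that $\delta_j^*=T_j^{-1}-I$. Let $\nabla_j$ be a central difference approximation of $\partial_j$ of order $q$, that is, a fixed combination of the operators $(T_j^i-T_j^{-i})/\dx$. We take
\begin{equation}\label{eq:F}
 F(v)=g(v)-\sum_{j=1}^d\Big(\nabla_jf_j(v)+\frac{\kappa}{\dx}(\delta_j^*\delta_j)^mv\Big),
\end{equation}
with an integer $m\ge1$ and a dissipation coefficient $\kappa\ge0$. For $q=2m$ and $\kappa>0$, this family contains the upwind-biased scheme of order $2m-1$ with Lax--Friedrichs flux splitting. For $\kappa=0$ it is a central scheme. We write
\[
 \lambda=\frac h{\dx},\qquad \mu=\frac h\eps,\qquad \nu=\min\{\mu,1\},\qquad
 \omega=h^p+\dx^q+\kappa\dx^{2m-1},
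\]
and always assume $h\le1$ and $\lambda\le1$. If $d=0$, we set $\lambda=0$, $\dx=1$ and $\omega=h^p$. Grid functions carry the norm $\norm v^2=\dx^d\sum_x|v(x)|^2$, for which $\norm v_\infty\le\dx^{-d/2}\norm v$.

Functions and operators act on a stage vector $Y=(Y_1,\dots,Y_s)$ one stage at a time, and $A\otimes I$ is abbreviated to $A$. The componentwise product in $\R^s$ is denoted by $\times$. Powers $c^k$ are componentwise, and $C=\diag(c)$.

The constant $D$, and the constants implied by $\lesssim$ and $O(\cdot)$, may depend on $p,q,m,d,\tf$, the coefficients of the scheme and the bound $M$ below. They never depend on $\eps$, $h$, $\dx$ or $\kappa$. For a function on $\Omega$ we write $v=\cO(a)$ if $v$ and its derivatives up to some fixed order are bounded by $Da$. The difference operators act on such functions too, and $v=\cO(a)$ implies $\nabla_jv=\cO(a)$ and $\delta_jv/\dx=\cO(a)$ with the loss of one derivative. Only finitely many derivatives are lost in this paper. We fix an integer $r_0$, depending only on $p$, $q$ and $m$, that is large enough to cover these losses.

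\subsection{Problem assumptions}
\begin{assumption}\label{ass}
There is a constant $M\ge1$ with $\kappa\le M$ and the following properties.
\begin{enumerate}
\item $Q$ takes its values in a fixed subspace $\cR\subseteq\R^N$.
\item There is a symmetric matrix $H(x,t)\ge I/M$ for which every $Hf_j'(u)$ is symmetric.
\item $Q'(u)=S+\eps G$, where $S(x,t)$ maps into $\cR$, vanishes on the $H$-orthogonal complement of $\cR$, and satisfies $\xi^THS\xi\le-|\xi|^2/M$ for $\xi\in\cR$.
\item The derivatives of orders $0,\dots,r_0$ of $u,H,S,G$ on $\Omega$ are bounded by $M$. So are those of $f_j,g,Q$ within distance $1/M$ of $u(\Omega)$.
\end{enumerate}
All of these functions may depend on $\eps$.
\end{assumption}

Let $P(x,t)$ be the $H$-orthogonal projection onto $\cR$. Then $P=\cO(1)$, $Q=PQ$ and $S=PSP$. We comment on the scope of the assumption.
\begin{itemize}
\item Uniform smoothness of $u$ excludes shocks and initial layers. It corresponds to the hypothesis in \cite{HS25} that the computation starts after the initial layer. By \eqref{eq:PDE}, it implies $Q(u)/\eps=\cO(1)$.
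\item Items 2 and 3 express the structural stability condition of \cite{Yong}. Suppose that $H(u)$ is a symmetrizer and that, at equilibria, $Q'$ is $H$-dissipative and strictly so on $\cR$. Near a compact set of equilibria, take $S=Q'(u)P$. The remainder $Q'(u)(I-P)$ vanishes at equilibria. It is therefore a smooth multiple of $Q(u)$, and hence $\cO(\eps)$. We do not require $HS$ to be symmetric.
\item The nonlinear Jin--Xin system \cite{JX} has $u=(v,w)$, $f_1=(w,\alpha^2v)$ and $Q=(0,\phi(v)-w)$. Under the subcharacteristic condition $|\phi'|<\alpha$, one can take $H=\left[\begin{smallmatrix}\alpha^2&-\phi'\\-\phi'&1\end{smallmatrix}\right]$, $S=-P$ and $G=0$.
\end{itemize}

The method has to satisfy only linear stability conditions, and these involve only $A$. Let $\C^-=\{z:\Re z\le0\}$ and $R(z)=e_s^T(I-zA)^{-1}\one$.

\begin{definition}
The method \eqref{eq:RK} is \emph{admissible} if $(I-zA)^{-1}$ exists and is bounded on $\C^-$, $|R(z)|\le1$ on $\C^-$, and $|R(\infty)|<1$.
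\end{definition}

If the update has been appended as a stage, the first requirement amounts to the AS- and ASI-stability of \cite{BHV}. It holds if all $a_{ii}$ are positive. It also holds for a stiffly accurate implicit tableau with an explicit first stage and an otherwise positive diagonal. The stiffness will enter only through
\[
 Z=\mu S,\qquad K=(I-A\otimes Z)^{-1},\qquad \tK=\mu K(A\otimes P),
\]
which are related by $K=I+\tK(I\otimes S)$.

\begin{lemma}\label{lem:Z}
Let $\mathcal C$ be the boundary of $\{\Re z\le-\frac1{2M^2},\ |z|\le2M^2\}$. If $\varrho$ is a rational function without poles in $\Re z<0$, then
\begin{equation}\label{eq:calc}
 \varrho(Z)P=\cO\Big(\max_{z\in\mathcal C}|\varrho(\mu z)|\Big),
\end{equation}
where $\varrho(Z)$ is formed on $\cR$. For an admissible method, both $\tK$ and $K-I$ have the form $\nu(I\otimes P)\cO(1)$. If in addition $R'(0)=1$, then
\begin{equation}\label{eq:damp}
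 R(Z)-I=\nu P\,\cO(1),\qquad \nu(I-R(Z))^{-1}P=\cO(1),\qquad
 |R(Z)\xi|_H\le(1-\nu/D)|\xi|_H\quad(\xi\in\cR).
\end{equation}
\end{lemma}

\begin{proof}
The $H$-numerical range of $S|_{\cR}$ lies in $\{\Re z\le-M^{-2},\ |z|\le M^2\}$. Hence $(z-S)^{-1}=\cO(1)$ uniformly on $\mathcal C$, and \eqref{eq:calc} follows from
\[
 \varrho(Z)P=\frac1{2\pi i}\oint_{\mathcal C}\varrho(\mu z)(z-S)^{-1}\,dz .
\]
The entries of $(I-zA)^{-1}A=((I-zA)^{-1}-I)/z$ are $O(1/(1+|z|))$ on $\C^-$. This gives the claims on $\tK$, $K-I$ and $R(Z)-I$.

By the maximum principle, $|R|<1$ in $\Re z<0$. Since $R'(0)=1$ and $|R(\infty)|<1$, we get $|1-R(\mu z)|\gtrsim\nu$ on $\mathcal C$, which is the second claim in \eqref{eq:damp}. For $\mu$ below a small constant $\mu_0$, the third claim follows from $R(Z)=I+\mu S+O(\mu^2)$. For $\mu\ge\mu_0$ we use the theorem of von Neumann \cite[Section~IV.11]{HW}: if $\Re\langle\xi,Z\xi\rangle\le-\rho|\xi|^2$ for all $\xi$, then $|R(Z)|\le\sup_{\Re z\le-\rho}|R(z)|$. With $\rho=\mu_0/M^2$, this supremum is less than one.
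\end{proof}

\section{Local truncation error analysis}\label{sec:LTE}
In this section the method is admissible and Assumption~\ref{ass} holds.

\subsection{Power series expansion of the stage errors}
Multiplying \eqref{eq:RK} by $K$ turns the stage equations into $\cG(Y;u_n)=0$, where
\begin{equation}\label{eq:G}
 \cG(Y;v):=K\big(Y-\one\otimes v-h\hA F(Y)\big)-\tK Q(Y).
\end{equation}
Here $K$ and $\tK$ are evaluated at the time $t$ at which the step starts. The factor $1/\eps$ has disappeared from \eqref{eq:G}. Each tableau has its own stage order residuals,
\[
 \gamma_k=\frac{c^k}{k!}-\frac{Ac^{k-1}}{(k-1)!},\qquad
 \hg_k=\frac{c^k}{k!}-\frac{\hA c^{k-1}}{(k-1)!}\qquad(k\ge1).
\]
Define
\[
 U(\theta)=\sum_{k=0}^p\frac{(\theta h)^k}{k!}\partial_t^ku,\qquad
 \sigma_k=h^k\partial_t^{k-1}\frac{Q(u)}\eps,\qquad
 \varphi_k=h^k\partial_t^{k-1}\Big(g(u)-\sum_j\partial_jf_j(u)\Big).
\]
Then $\sigma_k+\varphi_k=h^k\partial_t^ku$, and both $\sigma_k$ and $\varphi_k$ are $\cO(h^k)$.

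Expand $Q(U(\theta)+e)$ and $hF(U(\theta)+e)$ in Taylor series in $(\theta,e)$, and denote their terms of degree $\ell\ge0$ in $\theta$ and $r\ge1$ in $e$ by $\theta^\ell Q_{\ell,r}(e,\dots,e)$ and $\theta^\ell F_{\ell,r}(e,\dots,e)$. On arguments that are $\cO(1)$, these $r$-linear maps take values $\cO(h^\ell)$ and $\cO(h^{\ell+1})$, respectively. Moreover, $Q_{0,1}=S+\eps G$.

\begin{lemma}[Recursion for the stage errors]\label{lem:rec}
Set $E_0=0$ and, for $k=1,\dots,p$,
\begin{equation}\label{eq:rec}
\begin{split}
 E_k={}&K\Big(-\gamma_k\otimes\sigma_k-\hg_k\otimes\varphi_k
 +\hA\!\!\sum_{\ell+k_1+\dots+k_r=k-1}\!\!C^\ell F_{\ell,r}(E_{k_1},\dots,E_{k_r})\Big)\\
 &+\tK\Big(\eps GE_{k-1}+\!\!\sum_{\substack{\ell+k_1+\dots+k_r=k\\ \ell+r\ge2}}\!\!C^\ell Q_{\ell,r}(E_{k_1},\dots,E_{k_r})\Big),
\end{split}
\end{equation}
where the sums run over $\ell\ge0$, $r\ge1$ and $k_i\ge1$. Then $E_k=\cO(h^k)$, and for small $h$
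\begin{equation}\label{eq:res}
 \cG\big(U(c)+E_1+\dots+E_p;\,u\big)=\cO(h\omega),\qquad U(c):=(U(c_i))_{i=1}^s .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:rec} involves only $E_0,\dots,E_{k-1}$. Since $\nu\eps\le h$, Lemma~\ref{lem:Z} gives $\eps\tK=\cO(h)$, and $E_k=\cO(h^k)$ follows by induction. Taylor's theorem and the consistency of \eqref{eq:F} give
\[
 Q(U(\theta))=\frac1\mu\sum_{k=1}^{p+1}\frac{\theta^{k-1}\sigma_k}{(k-1)!}+\cO(h^{p+1}),\qquad
 hF(U(\theta))=\sum_{k=1}^{p}\frac{\theta^{k-1}\varphi_k}{(k-1)!}+\cO(h\omega).
\]
Because $P\sigma_k=\sigma_k$, we obtain
\[
 \cG(U(c);u)=K\sum_{k=1}^p(\gamma_k\otimes\sigma_k+\hg_k\otimes\varphi_k)+\cO(h\omega).
\]
For $E=\cO(h)$, the identity $K-\tK(I\otimes S)=I$ shows that $\cG(U(c)+E;u)-\cG(U(c);u)$ equals
\[
 E-K\hA\sum_{\ell+r\le p}C^\ell F_{\ell,r}(E,\dots,E)
 -\tK\Big(\eps GE+\sum_{2\le\ell+r\le p}C^\ell Q_{\ell,r}(E,\dots,E)\Big)+\cO(h^{p+1}).
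\]
Insert $E=E_1+\dots+E_p$ and add the last two displays. The terms that appear in \eqref{eq:rec} cancel, and all other terms are $\cO(h\omega)$.
\end{proof}

\subsection{Tree representation of the stage errors}
We now separate the coefficients of the method from the data of the problem. Put $V_0=W_0=\{0\}$. For $k\ge1$ let
\[
 W_k=\spn\big\{C^\ell(\beta_1\times\dots\times\beta_r):\ r\ge1,\ \ell+r\ge2,\ \beta_i\in V_{k_i},\ k_i\ge1,\ \ell+k_1+\dots+k_r\le k\big\},
\]
and let $V_k\subseteq\R^s$ be the smallest $A$-invariant subspace that contains
\begin{equation}\label{eq:V}
 V_{k-1},\qquad \gamma_k,\qquad \hg_k,\qquad AW_k,\qquad \hA(V_{k-1}+W_{k-1}).
\end{equation}
The space $W_k$ depends only on $V_1,\dots,V_{k-1}$, so this is a recursive definition.

\begin{lemma}\label{lem:V}
The function $E_k$ takes its values in $V_k\otimes\R^N$, and $\tK GE_k$ does too.
\end{lemma}

\begin{proof}
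If $V$ is $A$-invariant, then $I-A\otimes Z$ maps $V\otimes\R^N$ onto itself, and so does $K$. A multilinear map that acts stage by stage sends $(\beta_1\otimes v_1,\dots,\beta_r\otimes v_r)$ to a tensor with first factor $\beta_1\times\dots\times\beta_r$. Both claims now follow by induction from \eqref{eq:rec} and $\tK=\mu K(A\otimes P)$.
\end{proof}

The spaces $V_k$ have spanning sets indexed by trees. Consider rooted trees in which each vertex $v$ is black (implicit) or white (explicit) and carries an integer $\ell_v\ge0$ and a number $z_v\in[-2,-1]$. A black vertex with exactly one child must have $\ell_v\ge1$. Let $A_v=A$ if $v$ is black and $A_v=\hA$ if $v$ is white. We assign a weight $|v|$ and a vector $\beta_v$ to each vertex.
\begin{itemize}
\item A leaf has $|v|=\ell_v+1$. It has $\beta_v=(I-z_vA)^{-1}\gamma_{|v|}$ if it is black and $\beta_v=(I-z_vA)^{-1}\hg_{|v|}$ if it is white.
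\item A vertex with children $v_1,\dots,v_r$ has $|v|=\ell_v+\sum_i|v_i|$ if it is black and one more than that if it is white. Its vector is $\beta_v=(I-z_vA)^{-1}A_vC^{\ell_v}(\beta_{v_1}\times\dots\times\beta_{v_r})$.
\end{itemize}
Let $|\tau|$ and $\beta_\tau$ be the values at the root of a tree $\tau$. As $z$ ranges over an interval, the vectors $(I-zA)^{-1}\beta$ span the smallest $A$-invariant space containing $\beta$. Hence, by induction,
\begin{equation}\label{eq:span}
 V_k=\spn\{\beta_\tau:|\tau|\le k\}.
\end{equation}

Each $\beta_\tau$ occurs as the stage error of a specific problem with $d=0$. Its unknowns are $t$, with $t'=1$ treated explicitly, and one scalar $y_v$ per vertex. All initial values are zero. Put
\[
 \eta_v=\frac{t^{\ell_v+1}}{(\ell_v+1)!},\quad \pi_v=\frac{t^{\ell_v}}{\ell_v!}\quad\text{at leaves},\qquad
 \eta_v=0,\quad \pi_v=t^{\ell_v}\prod_{i}\big(y_{v_i}-\eta_{v_i}(t)\big)\quad\text{elsewhere},
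\]
and define $y_v'=g_v+Q_v/\eps$ by
\begin{equation}\label{eq:test}
 (g_v,Q_v)=\begin{cases}
 (\pi_v,\ z_v(y_v-\eta_v)) & v\text{ white},\\
 (0,\ z_v(y_v-\eta_v)+\eps\pi_v) & v\text{ a black leaf},\\
 (0,\ z_vy_v+\pi_v) & v\text{ black and not a leaf}.
 \end{cases}
\end{equation}
The exact solution is $y_v=\eta_v(t)$.

\begin{lemma}\label{lem:test}
Problem \eqref{eq:test} satisfies Assumption~\ref{ass} for $\tf=1/2$, with $M$ independent of $\eps$. Suppose that $\eps=h$, that $c_s=1$, and that the step from $t_n$ starts from the exact values at $v$ and its descendants. Then the stage error $E_v=Y_v-\eta_v(t_n+ch)$ satisfies
\begin{equation}\label{eq:testerr}
 h^{-|v|}E_v\in\pm\beta_v+V_{|v|-1},\qquad\text{and}\qquad h^{-|v|}E_v=\pm\beta_v\quad\text{if }n=0 .
\end{equation}
The sign does not depend on $n$.
\end{lemma}

\begin{proof}
Let $\cR$ be the space of the $y$ components. For $\xi=(\xi_0,\xi')$ put $\tilde\xi=\xi'-\eta'(t)\xi_0$, and define $H$ by $|\xi|_H^2=\xi_0^2+|\tilde\xi|^2$. Along the solution, $Q'\xi=S_0(t)\tilde\xi+\eps G\xi$, where $G$ comes from the black leaves. The matrix $S_0$ is $\diag(z_v)$ plus the entries $t^{\ell_v}\le1/2$ contributed by black vertices with one child. At most one of these entries lies in any row or column, so $\tilde\xi^TS_0\tilde\xi\le-|\tilde\xi|^2/2$. This verifies Assumption~\ref{ass}.

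The stage values of $t$ are $h(c+n\one)$. At a black leaf, the stage equations give
\[
 (I-z_vA)E_v=-h^{|v|}\sum_{k=1}^{|v|}\frac{n^{|v|-k}}{(|v|-k)!}\gamma_k ,
\]
and at a white leaf the same holds with $\hg_k$. At any other vertex,
\[
 (I-z_vA)E_v=h^{|v|-\sum_i|v_i|}A_v(C+nI)^{\ell_v}(E_{v_1}\times\dots\times E_{v_r}).
\]
Now \eqref{eq:testerr} follows by induction from the leaves, using \eqref{eq:V}.
\end{proof}

\subsection{Relaxation order conditions}
\begin{definition}\label{def:order}
The method \eqref{eq:RK} has \emph{relaxation order} $p\ge2$ if $c_s=1$ and
\begin{subequations}\label{eq:OC}
\begin{align}
 e_s^T\beta&=0\qquad\text{for all }\beta\in V_{p-1},\label{eq:OCa}\\
 \hb^T\beta&=0\qquad\text{for all }\beta\in V_{p-1}+W_{p-1},\label{eq:OCb}\\
 b^Tc^{p-1}&=\hb^Tc^{p-1}=1/p.\label{eq:OCc}
\end{align}
\end{subequations}
\end{definition}

By the Cayley--Hamilton theorem, these are finitely many polynomial equations. By \eqref{eq:V}, they hold whenever $c_s=1$ and $e_s^TV_p=\{0\}$. They imply $R'(0)=c_s-e_s^T\gamma_1=1$. Table~\ref{tab} lists the first cases.

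\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
$p$ & Quadrature conditions & Orthogonality conditions $(0\le i,j<s)$\\\hline
2 & $b^Tc=\hb^Tc=\frac12$ & none\\
3 & $b^Tc^2=\hb^Tc^2=\frac13$ & $\xi^TA^i\bar\gamma_2=0$\\
4 & $b^Tc^3=\hb^Tc^3=\frac14$ & $\xi^TA^i\bar\gamma_3=\xi^TA^iCA^j\bar\gamma_2=\xi^TA^i\hA A^j\bar\gamma_2=0$
\end{tabular}
\caption{Relaxation order conditions when $A\one=c$ and $c_s=1$. Each row is added to the previous ones, and must hold for $\xi\in\{e_s,\hb\}$ and $\bar\gamma_k\in\{\gamma_k,\hg_k\}$.}\label{tab}
\end{table}

\begin{example}
Every method of classical order two with $A\one=c$ has relaxation order two. The third order scheme ARS(4,4,3) of \cite{ARS} has $\gamma_2=(0,-\frac18,-\frac7{36},-\frac5{24},0)^T$ and $e_s^TA^2\gamma_2=\frac1{72}$. Its relaxation order is therefore exactly two, in agreement with the order reduction reported in \cite{B07,HS25}.
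\end{example}

The conditions \eqref{eq:OC} allow a local error of size $h^p$. That error, however, lies in the damped directions and does not accumulate. The next theorem absorbs it into a shifted reference solution.

\begin{theorem}[Local error]\label{thm:LTE}
Let the method have relaxation order $p$. For small $h$ there are functions $\tilde u=u+\cO(h^p)$ and $\widetilde Y=\one\otimes u+\cO(h)$ on $\Omega$ such that
\[
 \cG(\widetilde Y;\tilde u)=\cO(h\omega),\qquad
 \widetilde Y_s(\cdot,t)=\tilde u(\cdot,t+h)+\cO(h^{p+1})\quad(t+h\le\tf).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:V} and \eqref{eq:OCa}, the last stage component of $E_k$ vanishes for $k<p$, and so does that of $\tK GE_{p-1}$. Consider \eqref{eq:rec} for $k=p$. By \eqref{eq:OCb} and \eqref{eq:OCc}, the argument of $K$ has last component zero. For the last component of $E_p$ we may therefore replace $K$ by $K-I$, and Lemma~\ref{lem:Z} gives $(E_p)_s=\nu P\,\cO(h^p)$. By \eqref{eq:damp},
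\[
 \chi:=(I-R(Z))^{-1}(E_p)_s=\cO(h^p).
\]
Set $\tilde u=u+\chi$ and $\widetilde Y=U(c)+E_1+\dots+E_p+K(\one\otimes\chi)$. The terms involving $\chi$ cancel in \eqref{eq:G}, except for those containing $hF'$ or $\tK(Q'-I\otimes S)$. These contribute $\cO(h^{p+1})$, so \eqref{eq:res} gives the first claim. Finally,
\[
 \widetilde Y_s=U(1)+(I-R(Z))\chi+R(Z)\chi=U(1)+\chi,
\]
and $\chi$ changes by $\cO(h^{p+1})$ over one step.
\end{proof}

\section{Global error estimates}\label{sec:global}
Linearize the scheme about $u(\cdot,t_n)$ and omit terms of size $h$. The explicit part becomes
\[
 X=-\sum_{j=1}^d\big(h\nabla_jf_j'(u)+\kappa\lambda(\delta_j^*\delta_j)^m\big),
\]
where $f_j'(u)$ acts by multiplication. Since $K(\hA\otimes X)$ is strictly block lower triangular,
\begin{equation}\label{eq:KX}
 K_X:=(I-A\otimes Z-\hA\otimes X)^{-1}=\sum_{i=0}^{s-1}\big(K(\hA\otimes X)\big)^iK
\end{equation}
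is uniformly bounded. The linearized step is $\sR_n=(e_s^T\otimes I)K_X(\one\otimes I)$, evaluated at $t_n$. The following theorem is proved in Appendix~\ref{app}.

\begin{theorem}[Order implies stability]\label{thm:stab}
Let an admissible method have relaxation order $p\ge2$, let $2m\le p+1$, and let Assumption~\ref{ass} hold. There is a constant $\lambda_0>0$, independent of $\eps$, $h$, $\dx$ and $\kappa$, such that
\begin{equation}\label{eq:CFL}
 \lambda\le1,\qquad \lambda^{2m-1}\le\lambda_0\kappa+\dx
\end{equation}
implies $\norm{\sR_{n_1-1}\cdots\sR_{n_0}}\le D$ for all $0\le n_0<n_1\le\tf/h$.
\end{theorem}

For fixed $\kappa>0$, condition \eqref{eq:CFL} holds whenever $h/\dx$ is below a fixed constant. We can now state the main result.

\begin{theorem}[Uniform order equals relaxation order]\label{thm:main}
Let the method be admissible and let $p\ge2$.
\begin{enumerate}
\item[(a)] Suppose that the method has relaxation order $p$, that $2m\le p+1$, and that Assumption~\ref{ass} holds. There are constants $\omega_0,D>0$, independent of $\eps$, $h$, $\dx$ and $\kappa$, with the following property. If \eqref{eq:CFL} holds, $\omega\le\omega_0h\dx^{d/2}$ and $u_0=u(\cdot,0)$, then the stage equations have locally unique solutions, and
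\begin{equation}\label{eq:global}
 \max_{nh\le\tf}\norm{u_n-u(\cdot,t_n)}\le D\big(h^p+\dx^q+\kappa\dx^{2m-1}\big).
\end{equation}
For $d=0$, the error is at most $Dh^p$ for all $h$ with $h^{p-1}\le\omega_0$.
\item[(b)] Conversely, suppose that for every $M$ and $\tf$ there are $D,h_0>0$ such that the global error is at most $Dh^p$ for all $h\le h_0$, all $\eps\in(0,1]$ and all problems with $d=0$ that satisfy Assumption~\ref{ass}. Then the method has relaxation order $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The mesh condition forces $h^{p-1}\le\omega_0$, so we may assume that $h$ is small. Take $\tilde u$ and $\widetilde Y$ from Theorem~\ref{thm:LTE}, and put $\epsilon_n=u_n-\tilde u(\cdot,t_n)$. Suppose for the moment that $\norm{\epsilon_n}_\infty\le h$. If $\norm{Y-\one\otimes u}_\infty\lesssim h$, then
\begin{align*}
 \partial_Y\cG&=I-K(\hA\otimes X)-\tK\big(Q'(Y)-I\otimes S\big)-K\hA\big(hF'(Y)-I\otimes X\big)\\
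 &=I-K(\hA\otimes X)+O(h).
\end{align*}
The last estimate holds in the operator norms of both $\ell^2$ and $\ell^\infty$, because $\eps\tK=O(h)$ and $\lambda\le1$. Also, $\norm{\cG(\widetilde Y;u_n)}_\infty\lesssim h$. Hence the map
\[
 Y\mapsto Y-\big(I-K(\hA\otimes X)\big)^{-1}\cG(Y;u_n)
\]
is a contraction of an $\ell^\infty$ ball of radius $Dh$ about $\widetilde Y$, and its fixed point solves the stage equations. The mean value theorem gives
\[
 \big(I-K(\hA\otimes X)+O(h)\big)(Y-\widetilde Y)=K(\one\otimes\epsilon_n)-\cG(\widetilde Y;\tilde u).
\]
Solving for $Y-\widetilde Y$ and taking the last component yields
\[
 \norm{\epsilon_{n+1}-\sR_n\epsilon_n}\lesssim h\norm{\epsilon_n}+h\omega .
\]
We also have $\norm{\epsilon_0}_\infty\lesssim h^p$. By Theorem~\ref{thm:stab} and the discrete Gronwall inequality, $\norm{\epsilon_{n+1}}\le D\omega$ as long as $\norm{\epsilon_k}_\infty\le h$ for $k\le n$. This $D$ does not depend on $\omega_0$. Therefore $\norm{\epsilon_{n+1}}_\infty\le D\omega_0h\le h$ if $\omega_0$ is small, which closes the induction. Since $\tilde u-u=\cO(h^p)$, we obtain \eqref{eq:global}.

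(b) Convergence for $t'=1$ gives $c_s=1$. Apply the method with $\eps=h$ to \eqref{eq:test} for a tree with $|\tau|\le p-1$. By Lemma~\ref{lem:test}, the error at the root after one step is $\pm h^{|\tau|}e_s^T\beta_\tau$. This is $O(h^p)$ only if $e_s^T\beta_\tau=0$, so \eqref{eq:span} gives \eqref{eq:OCa}. By \eqref{eq:V}, it follows that
\begin{equation}\label{eq:low}
 \hb^T(V_{p-2}+W_{p-2})=\{0\}.
\end{equation}

The space $V_{p-1}+W_{p-1}$ is spanned by $V_{p-2}+W_{p-2}$ and the vectors $\beta=C^\ell(\beta_{\tau_1}\times\dots\times\beta_{\tau_r})$ with $\ell+\sum_i|\tau_i|=p-1$. Given such a $\beta$, attach $\tau_1,\dots,\tau_r$ to a white root with label $\ell$, and set $z=0$ at this root in \eqref{eq:test}. Assumption~\ref{ass} still holds once the root component is removed from $\cR$. All other vertices have weight at most $p-1$. By \eqref{eq:testerr}, \eqref{eq:OCa} and induction on $n$, their components are exact at every $t_n$. The step from $t_n$ increases the root component by
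\[
 h^{\ell+1}\hb^T(C+nI)^\ell(E_{\tau_1}\times\dots\times E_{\tau_r})=\pm h^p\,\hb^T\beta,
\]
where we used \eqref{eq:testerr} and \eqref{eq:low}. The exact root component is zero, so the error at time $\tf$ has size comparable to $h^{p-1}|\hb^T\beta|$. This proves \eqref{eq:OCb}.

Finally, take $\eps=1$ and the system $t'=1$, $y'=t^{p-1}$, with $t^{p-1}$ placed either in $g$ or in $Q$. Assumption~\ref{ass} holds with $\cR$ the $y$-axis, $H=I$ and $S=-P$. By \eqref{eq:OCa}, both quadrature rules are exact for polynomials of degree at most $p-2$. Every step thus adds the same error, which is $h^p(\hb^Tc^{p-1}-1/p)$ or $h^p(b^Tc^{p-1}-1/p)$. This proves \eqref{eq:OCc}.
\end{proof}

The mesh condition $\omega\le\omega_0h\dx^{d/2}$ serves only to keep the numerical solution near $u$. It holds on fine grids in the two cases below.

\begin{corollary}\label{cor}
Let an admissible method have relaxation order $p\ge2$, let Assumption~\ref{ass} hold with $1\le d\le3$, and put $m=\lfloor(p+1)/2\rfloor$. For small $\dx$ the error is at most $Dh^p$, uniformly in $\eps$, in each of the following cases.
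\begin{enumerate}
\item[(a)] $p$ is odd, $q\ge p$, $\kappa>0$ is fixed, and $h=\lambda\dx$ with a fixed $\lambda\le\min\{1,(\lambda_0\kappa)^{1/p}\}$. Here $D$ also depends on $\lambda$.
\item[(b)] $\kappa=0$, $q\ge2p$ and $h=\dx^{2m/(2m-1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases \eqref{eq:CFL} holds, $\omega=O(h^p)$, and $h^{p-1}=O(\dx^2)=o(\dx^{d/2})$.
\end{proof}

Case (b) with $p=2$ is a nonlinear, multidimensional counterpart of the second order result in \cite{HS25}. For $p=3$, the step restriction $h\lesssim\dx^2$ of that paper is replaced by $h\lesssim\dx^{4/3}$ without dissipation and by $h\lesssim\dx$ with it.

\section{Schemes of every order}\label{sec:exist}
\begin{theorem}\label{thm:exist}
For every $p\ge2$ and every $a>0$ there is a method \eqref{eq:RK} of relaxation order $p$ with $a_{ii}=a$ for all $i$ and an A-stable function $R$ satisfying $R(\infty)=0$. In particular, this method is admissible.
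\end{theorem}

We first choose the stability function.

\begin{lemma}\label{lem:R}
There is a real polynomial $R_*$ in the variable $w=1/(1-az)$ that vanishes at $w=0$, satisfies $|R_*|\le1$ for $z\in\C^-$, and equals $e^z+O(z^{p+1})$ as $z\to0$.
\end{lemma}

\begin{proof}
Choose $k$ with $2k\ge p+1$. Let $\varrho$ be the Pad\'e approximation of $e^z$ with numerator degree $k-1$ and denominator degree $k$. It has order $2k-1$ and is A-stable \cite[Theorem~IV.4.12]{HW}. For real $y$, the numerator of $1-|\varrho(iy)|^2$ has degree $2k$ and is $O(y^{2k})$, so it is a positive multiple of $y^{2k}$. Hence there is $\rho>0$ with $|\varrho|\le1-\rho|1-w|^{2k}$ on the imaginary axis.

The map $z\mapsto w$ takes $\C^-\cup\{\infty\}$ onto the disk $|w-\frac12|\le\frac12$. Write $\varrho=\varrho_1(w)+w(1-w)^{2k}\varrho_2(w)$, where $\varrho_1$ is a polynomial with $\varrho_1(0)=0$ and $\varrho_2$ is analytic near the disk. Define $R_*$ by replacing $\varrho_2$ with a Taylor polynomial about $\frac12$ whose error on the disk is at most $\rho$. Then $|R_*|\le1$ on the boundary of the disk, and hence inside it.
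\end{proof}

The construction of the method is a deferred correction \cite{DGR} in which each sweep recovers the leading error exactly, whatever the stiffness.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Available operations.} Call a fixed linear combination of the slopes $\mu Q(Y_i)$ and $hF(Y_i)$ of existing stages an \emph{increment}, and let $\Phi=(\mathrm{id}-a\mu Q)^{-1}$. If $x$ is an increment, then $Y=\Phi(u_0+x)$ is a new stage with diagonal coefficient $a$, and $Y-u_0$ is again an increment. The first stage is $\Phi(u_0)$. For an increment $x$, the increment
\[
 \widehat w(x):=\Phi(u_0+x)-\Phi(u_0)
\]
costs one stage.

The recipe below does not depend on the problem. We analyze it for \eqref{eq:test} with $\eps=h$, and for $u'=-u$ with $\eps=1$ and $g=0$. In these cases $F=g$, and $\Phi$ is globally defined with derivatives that are bounded on bounded sets, uniformly in $h$. Put $w=\Phi'(u_0)$. Then $\widehat w(x)=wx+O(|x|^2)$.

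In this proof, $U(\theta)=u(\theta h)$ and $\varphi(\theta)=hg(U(\theta))$. With $\mathcal L=1-a\,d/d\theta$, the differential equation is equivalent to $U=\Phi(\mathcal LU+a\varphi)$.

\emph{Raising the order.} At level $k$ we have polynomials $v$ and $\tilde\varphi$ in $\theta$, of degree at most $k$, such that $v(0)=u_0$ and the coefficients of $v-u_0$ and $\tilde\varphi$ are increments. They satisfy
\begin{equation}\label{eq:level}
 U-v=O(h^{k+1}),\qquad \varphi-\tilde\varphi=O(h^{k+1})\qquad\text{in }C^1[0,1].
\end{equation}
Level $0$ is $v=u_0$, $\tilde\varphi=0$. For any fixed $\theta\in[0,1]$ we may compute the stage $\mathcal Y(\theta)=\Phi(\mathcal Lv+a\tilde\varphi)(\theta)$, which satisfies
\begin{equation}\label{eq:Yerr}
 U-\mathcal Y=w\big(\mathcal L(U-v)+a(\varphi-\tilde\varphi)\big)+O(h^{k+2})=O(h^{k+1}).
\end{equation}
We pass to level $k+1$ in three steps.

First, compute $\mathcal Y$ at $k+1$ distinct points and replace $\tilde\varphi$ by the interpolant of $hF(\mathcal Y)$. After this, $\varphi-\tilde\varphi=O(h^{k+2})$.

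Second, with the new $\tilde\varphi$, compute $\mathcal Y$ at $k+2$ distinct points and let $\rho$ be the interpolant of $\mathcal Y-v$. Let $e$ be the Taylor polynomial of $U-v$ of degree $k+1$. Then $e(0)=0$, $e=O(h^{k+1})$, and \eqref{eq:Yerr} gives
\begin{equation}\label{eq:rho}
 \rho=e-w\mathcal Le+O(h^{k+2}).
\end{equation}

Third, recover $e$ from $\rho$. The operator $\mathcal L$ is invertible on polynomials of degree at most $k+1$. The functionals $l_j(e)=(\mathcal L^{-j}e)(0)$, $j=0,\dots,k+1$, form a basis of the dual space, because $l_j(\theta^i)=a^ij(j+1)\cdots(j+i-1)$ has exact degree $i$ in $j$. By \eqref{eq:rho},
\[
 l_0(e)=0,\qquad l_j(e)=l_j(\rho)+w\,l_{j-1}(e)+O(h^{k+2})\quad(j\ge1).
\]
Thus the increments $x_0=0$ and $x_j=l_j(\rho)+\widehat w(x_{j-1})$ satisfy $x_j=l_j(e)+O(h^{k+2})$. Add to $v$ the polynomial whose values under $l_0,\dots,l_{k+1}$ are $x_0,\dots,x_{k+1}$. This gives \eqref{eq:level} at level $k+1$, at a cost of $3k+3$ stages.

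\emph{The last stage.} At level $p$, compute $\mathcal Y$ at $p+1$ distinct points and let $\rho=O(h^{p+1})$ be the interpolant of $\mathcal Y-v$. For a real polynomial $\Psi$ to be chosen, form the increment
\[
 x=-\Psi(w)\sum_{j=0}^p(1-w)^{p-j}(-aw)^j\rho^{(j)}(0).
\]
This expression is a polynomial in $w$ whose coefficients are increments. It is to be evaluated by Horner's rule, with each multiplication by $w$ replaced by $\widehat w$. The last stage is
\[
 u_1=\Phi\big((\mathcal Lv)(1)+a\tilde\varphi(1)+x\big).
\]
Since $x=O(h^{p+1})$, we have $u_1=u(h)+O(h^{p+1})$ for every choice of $\Psi$. The $t$ component of \eqref{eq:test} then gives $c_s=1$, and Lemma~\ref{lem:test} gives $e_s^T\beta_\tau=0$ for $|\tau|\le p$. Hence $e_s^TV_p=\{0\}$, and the method has relaxation order $p$.

\emph{The stability function.} Let $F=0$ and $\mu Q(u)=zu$. Then $\Phi$ and $\widehat w$ are multiplication by $w=1/(1-az)$, and every increment is a polynomial in $w$ times $u_0$. For $\Psi=0$, the stability function $R_0$ is therefore a polynomial in $w$ that vanishes at $w=0$. The problem $u'=-u$ shows that $R_0=e^z+O(z^{p+1})$.

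In this linear case $\rho=-(1-w)v-awv'$ exactly. Since $v^{(p+1)}=0$, the sum defining $x$ telescopes to $x=\Psi(w)(1-w)^{p+1}u_0$. Thus
\[
 R=R_0+w(1-w)^{p+1}\Psi(w).
\]
With $R_*$ from Lemma~\ref{lem:R}, the polynomial $R_*-R_0$ is divisible by $w(1-w)^{p+1}$. We can therefore choose $\Psi$ so that $R=R_*$. Finally, $(I-zA)^{-1}$ is bounded on $\C^-$ because $A$ is triangular with positive diagonal.
\end{proof}

Reaching level $p$ takes $1+3p(p+1)/2$ stages, and further stages are spent on the stability function. We have not tried to minimize either number.

\section{Conclusions}\label{sec:concl}
For smooth solutions of nonlinear relaxation systems, the uniform order of an admissible ImEx Runge--Kutta method can be read off from its two tableaux. The conditions \eqref{eq:OC} are necessary, they are sufficient, and they can be met at every order with an L-stable, singly diagonally implicit tableau. They also provide the stability estimate, so checking a method requires only linear algebra and a scalar stability analysis.

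The results have limits. They assume periodic boundary conditions and solutions without shocks or initial layers. Necessity refers to the whole class in Assumption~\ref{ass}, and a particular system may need fewer conditions. The constant $\lambda_0$ is not explicit. For even $p$ and fixed $\kappa>0$, the restriction $2m\le p+1$ limits the spatial order to $p-1$. The schemes of Section~\ref{sec:exist} settle existence but have many stages, and the conditions in Table~\ref{tab} give a starting point for a search for economical fourth order schemes.

\appendix
\section{Proof of Theorem~\ref{thm:stab}}\label{app}
The idea is that one step agrees with the dissipative flow generated by $Z+X$, up to terms that contain $p+1$ differences in space or time. After summation by parts, each such term is controlled by squares of $m$ differences. Damping converts time differences into space differences, and these are absorbed by the numerical dissipation.

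\paragraph{Step 1: an algebra of operators.}
Put $\zeta_j=\lambda\delta_j$. Let $\cA$ be the set of families $B=(B_n)$ of operators on grid functions such that
\[
 \norm{B_n}\lesssim1,\qquad \norm{B_{n+1}-B_n}+\sum_j\norm{\zeta_jB_n-B_n\zeta_j}\lesssim h,
\]
and let $\cN$ consist of the families with $\norm{B_n}\lesssim h$. Then $\cA$ is an algebra, $\cN$ is a two-sided ideal, and each $\zeta_j$ commutes with $\cA$ modulo $\cN$. The algebra is closed under adjoints, because $[\zeta_j^*,B]=-T_j^{-1}[\zeta_j,B]T_j^{-1}$. It contains the shifts and multiplication by any $\cO(1)$ matrix function evaluated at $t_n$. In particular, it contains $X$, the blocks of $K$ and $K_X$, and $\sR=(\sR_n)$. It need not contain $Z$.

Let $J=\sR-I$, and call $\zeta^\alpha J^i$ a monomial of degree $|\alpha|+i$. Let $\cI_k$ be the sum of $\cN$ and the sets $\cA\Pi$ over all monomials $\Pi$ of degree $k$. Both $X$ and $\sR-R(Z)$ lie in $\cN+\sum_j\cA\zeta_j$. Together with \eqref{eq:damp}, this gives
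\begin{equation}\label{eq:ideals}
 \cA=\cI_0\supseteq\cI_1\supseteq\cdots,\quad
 \cA\cI_k\subseteq\cI_k,\quad
 \cI_kJ+\zeta_j\cI_k+X\cI_k\subseteq\cI_{k+1},\quad
 \nu P\in\cI_1 .
\end{equation}
We write $\cE=\cI_{p+1}+\nu P\cI_p$, so that $\cE\subseteq\cI_p\subseteq\cI_m$. We also use the seminorms
\[
 |v|_n^2=\sum_{|\alpha|+i=m}\norm{\zeta^\alpha J_n^iv}^2,\qquad
 \norm v_\delta^2=\sum_j\norm{\delta_j^mv}^2 .
\]
If $B\in\cI_m$, then $\norm{B_nv}\lesssim|v|_n+h\norm v$. Finally, $\langle v,v'\rangle_n=\langle H(\cdot,t_n)v,v'\rangle$, and $\norm\cdot_n$ is the associated norm.

\paragraph{Step 2: the logarithm of the step.}
Define
\[
 \Lambda=\sum_{i=1}^p\frac{(-1)^{i-1}}iJ^i,\qquad
 y(\theta)=\sum_{k=0}^p\frac{\theta^k\Lambda^k}{k!},\qquad
 \Theta=(I-Z)^{-1}(\Lambda-Z-X).
\]
By \eqref{eq:calc}, $\Theta\in\cA$. We have $y(0)=I$, $y(1)\in\sR+\cI_{p+1}$, and
\begin{equation}\label{eq:yeq}
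 y'-(Z+X)y=(I-Z)\Theta y-\theta^p\Lambda^{p+1}/p! .
\end{equation}
We claim that $\Theta\in\cE$.

Let $\varphi_k$ and $\sigma_k$ now denote the derivatives of order $k-1$ at $\theta=0$ of $Xy$ and $y'-Xy$. They belong to $\cI_k$. From \eqref{eq:yeq} we obtain the identity
\begin{align*}
 (I-A\otimes Z-\hA\otimes X)y(c)-\one\otimes I
 ={}&\sum_{k=1}^{p+1}(\gamma_k\otimes\sigma_k+\hg_k\otimes\varphi_k)\\
 &+\sum_{k=0}^p\frac{Ac^k}{k!}\otimes(I-Z)\Theta\Lambda^k-\frac{Ac^p}{p!}\otimes\Lambda^{p+1}.
\end{align*}
Apply $(e_s^T\otimes I)K_X$. The left side becomes $y(1)-\sR\in\cI_{p+1}$, and the last term also lands in $\cI_{p+1}$.

In the first sum, expand $K_X$ by \eqref{eq:KX}. Before the last component is taken, the term with indices $k$ and $i$ lies in $V_{k+i}\otimes\cI_{k+i}$. If $k+i<p$, its last component vanishes by \eqref{eq:OCa}. If $k+i>p$, that component is in $\cI_{p+1}$. If $k+i=p$, the term is $K$ applied to an element of $(\spn\{\gamma_p,\hg_p\}+\hA V_{p-1})\otimes\cI_p$. This element has last component zero by \eqref{eq:OCb} and \eqref{eq:OCc}. We may then replace $K$ by $K-I$, which gives an element of $\nu P\cI_p$. Altogether,
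\begin{equation}\label{eq:Theta}
 \sum_{k=0}^pB_k\Theta\Lambda^k\in\cE,\qquad
 B_k:=(e_s^T\otimes I)K_X\Big(\frac{Ac^k}{k!}\otimes(I-Z)\Big).
\end{equation}
Here $B_k\in\cA$, because $K(A\otimes Z)=K-I$. Moreover,
\[
 B_0\in\varrho(Z)+\cN+\sum_j\cA\zeta_j,\qquad \varrho(z)=(1-z)\frac{R(z)-1}z .
\]
We have $\varrho(0)=1$, and the proof of Lemma~\ref{lem:Z} shows that $|\varrho(\mu z)|\gtrsim1$ on $\mathcal C$. So $\varrho(Z)^{-1}$ belongs to $\cA$. It commutes with $P$ and therefore preserves $\cE$. By \eqref{eq:Theta} and \eqref{eq:ideals}, $\Theta\in\cI_k$ implies $\Theta\in\cE+\cI_{k+1}$. Induction from $k=0$ to $k=p$ proves the claim.

\paragraph{Step 3: an energy inequality.}
The unbounded factor $Z$ on the right of \eqref{eq:yeq} cancels if we pass to $\tilde y=y-\Theta y$. Indeed,
\[
 \tilde y'-(Z+X)\tilde y=\Theta y-\Theta y'+X\Theta y-\theta^p\Lambda^{p+1}/p!=:\rho(\theta).
\]
The coefficients of the polynomial $\rho$ lie in $\cE$, and those of $\tilde y-I$ lie in $\cI_1$. Also $\tilde y(0)\in I+\cE$ and $\tilde y(1)\in\sR+\cE$. For any grid function $v$,
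\begin{equation}\label{eq:energy0}
 \norm{\tilde y(1)v}_n^2-\norm{\tilde y(0)v}_n^2
 =2\int_0^1\langle\tilde yv,(Z+X)\tilde yv\rangle_n\,d\theta+2\int_0^1\langle\tilde yv,\rho v\rangle_n\,d\theta .
\end{equation}

The matrices $Hf_j'(u)$ are symmetric, $\nabla_j$ is skew-adjoint, and the commutator of $\lambda T_j$ with a smooth matrix function is $O(h)$. Hence, for any $v'$,
\[
 \langle v',(Z+X)v'\rangle_n\le-\frac{\kappa\lambda}M\norm{v'}_\delta^2+Dh\norm{v'}^2 .
\]
Since $\tilde y$ is a polynomial of degree at most $p$, we have $\int_0^1\norm{\tilde yv}_\delta^2\,d\theta\gtrsim\norm{\tilde y(0)v}_\delta^2$. Since $\Theta\in\cI_m$,
\[
 \norm{\tilde y(0)v}_\delta^2\ge\tfrac12\norm v_\delta^2-D|v|_n^2-Dh^2\norm v^2 .
\]

It remains to treat the last integral in \eqref{eq:energy0} and the terms that arise when $\tilde y(1)$ and $\tilde y(0)$ are replaced by $\sR$ and $I$. These are finite sums of expressions $\langle Bv,B'v\rangle_n$ with $B\in\R I+\cI_1$ and $B'\in\cE$. The operator $\nu P\in\cI_1$ is self-adjoint for $\langle\cdot,\cdot\rangle_n$, so it can be moved to the left factor when $B=I$. Every expression thus reduces to pairs in $\cI_0\times\cI_{p+1}$ or $\cI_1\times\cI_p$. Using $p+1\ge2m$, we arrive at
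\begin{equation}\label{eq:energy}
 \norm{\sR_nv}_{n+1}^2-\norm v_n^2+\frac{\kappa\lambda}D\norm v_\delta^2
 \le D|v|_n^2+Dh\norm v^2+\sum\langle\Pi_nv,B_n\Pi'_nv\rangle .
\end{equation}
The last sum has a fixed number of terms. In each of them $B\in\cA$, and $\Pi$ and $\Pi'$ are monomials of degrees $i$ and $2m-i$ for some $i\in\{0,1\}$.

\paragraph{Step 4: summation by parts.}
Let $v_{n+1}=\sR_nv_n$ for $n_0\le n<n_1$. From now on, sums over $n$ run over this range. We move factors from $\Pi'$ to $\Pi$ until both have degree $m$. If $\Pi'=\zeta_j\Pi''$, then
\[
 \langle\Pi v_n,B\zeta_j\Pi''v_n\rangle=-\langle\zeta_j\Pi v_n,T_jB\Pi''v_n\rangle+O(h)\norm{v_n}^2 .
\]
If $\Pi'=\Pi''J$, put $\psi_n=\langle\Pi_nv_n,B_n\Pi''_nv_n\rangle$. Then
\[
 \langle\Pi v_n,B\Pi''Jv_n\rangle=\psi_{n+1}-\psi_n-\langle\Pi Jv_n,B\sR\Pi''v_n\rangle+O(h)\norm{v_n}^2 .
\]
In every such move $\Pi''$ has degree at least $m$, so that
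\[
 |\psi_n|\lesssim\norm{v_n}\,|v_n|_n+h\norm{v_n}^2 .
\]
When the moves are finished, the remaining term is $O(|v_n|_n^2)$.

Since $\sR$ commutes with monomials modulo $\cN$, we have $|v_{n_1}|_{n_1}\lesssim|v_{n_1-1}|_{n_1-1}+h\norm{v_{n_1-1}}$. Sum \eqref{eq:energy} over $n$ and apply Young's inequality to the boundary terms at $n_1$. The result is
\begin{equation}\label{eq:sum}
 \norm{v_{n_1}}^2+\kappa\lambda\sum_n\norm{v_n}_\delta^2
 \lesssim\norm{v_{n_0}}^2+\sum_n|v_n|_n^2+h\sum_n\norm{v_n}^2 .
\end{equation}

\paragraph{Step 5: time differences are bounded by space differences.}
Let $\Pi$ be a monomial of degree $m-1$, and set
\[
 x_n=\norm{P\Pi_nv_n}_n,\qquad o_n=\sum_j\norm{\zeta_j\Pi_nv_n}+h\norm{v_n}.
\]
We have $\Pi_{n+1}v_{n+1}=R(Z)\Pi_nv_n+O(o_n)$, and $P$ commutes with $R(Z)$. Thus \eqref{eq:damp} gives
\[
 x_{n+1}\le(1-\nu/D)x_n+Do_n,\qquad \norm{J_n\Pi_nv_n}\lesssim\nu x_n+o_n .
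\]
By Young's inequality for convolutions, $\nu^2\sum_nx_n^2\lesssim\nu x_{n_0}^2+\sum_no_n^2$. Therefore
\[
 \sum_n\norm{J_n\Pi_nv_n}^2\lesssim\norm{v_{n_0}}^2+\sum_n\sum_j\norm{\zeta_j\Pi_nv_n}^2+h^2\sum_n\norm{v_n}^2 .
\]
This replaces one factor $J$ by a factor $\zeta_j$. We repeat it until no factor $J$ remains. By Parseval's identity, $\norm{\zeta^\alpha v}\le\lambda^m\norm v_\delta$ for $|\alpha|=m$, and so
\begin{equation}\label{eq:rough}
 \sum_n|v_n|_n^2\lesssim\norm{v_{n_0}}^2+\lambda^{2m}\sum_n\norm{v_n}_\delta^2+h^2\sum_n\norm{v_n}^2 .
\end{equation}

\paragraph{Step 6: conclusion.}
Condition \eqref{eq:CFL} gives $\lambda^{2m}\le\lambda_0\kappa\lambda+h$. Insert \eqref{eq:rough} into \eqref{eq:sum}. If $\lambda_0$ is small, the terms with the factor $\kappa\lambda$ are absorbed by the left side. Since $\norm v_\delta\lesssim\norm v$, what remains is
\[
 \norm{v_{n_1}}^2\lesssim\norm{v_{n_0}}^2+h\sum_n\norm{v_n}^2 .
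\]
This holds for every $n_1\le\tf/h$, and the discrete Gronwall inequality completes the proof. \qed

\end{document}
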